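\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\sm}{\smallsetminus}
\newcommand{\from}{\colon}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of a priori bounds]{A priori bounds for bounded primitive combinatorics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

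\begin{document}

\begin{abstract}
We give a short proof of Kahn's theorem that infinitely renormalizable quadratic polynomials of bounded primitive type have \emph{a priori} bounds. It uses no weighted arc diagrams, no pseudo-quadratic-like maps, and no Covering Lemma. The main estimates come from the Schwarz Lemma, the Cauchy--Schwarz inequality, and the formula for the hyperbolic area of a punctured sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

After fixing notation in Section \ref{intro:defs}, we state the theorem in Section \ref{intro:main} and discuss earlier work in Section \ref{intro:earlier}. The proof is outlined in Section \ref{intro:outline}.

\subsection{Definitions and notation for renormalization}\label{intro:defs}

Throughout, $f(z)=z^2+c$, and a \emph{disk} is a simply connected domain in $\C$. A proper holomorphic map $U\to V$ of degree 2 between disks $U\Subset V$ is \emph{quadratic-like}. If $f^p$ has a quadratic-like restriction $U\to V$ with $0\in U$ and connected filled Julia set $K_p$, we call this restriction a \emph{renormalization of period $p$}. The set $K_p$ depends only on $f$ and $p$. Its images $K_p(i)=f^i(K_p)$, for $i\in\Z/p\Z$, are the \emph{small Julia sets}, and $\KK_p$ is their union. We call $p$ a \emph{primitive period} of $f$ if these $p$ sets are pairwise disjoint. We allow $p=1$.

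The map $f$ is \emph{infinitely renormalizable of bounded primitive type} if it has primitive periods $p_0<p_1<\cdots$ with $p_{k+1}/p_k\le B$ for some $B$. It has \emph{a priori bounds} if there are $\epsilon>0$ and renormalizations $f^{p_k}\from U_k\to V_k$ with $\mod(V_k\sm \overline{U_k})\ge\epsilon$ for all $k$.

We need four classical facts about renormalization. For the first three see \cite[Chapters 6--8]{McM} and \cite{Mi}; the fourth is the Straightening Theorem of \cite{DH}. Let $p$ be a primitive period of $f$.
\begin{enumerate}
\item[(R1)] Each $K_p(i)$ is a full continuum with more than one point, and is a component of $f^{-1}K_p(i+1)$. Near $K_p(i)$ the degree of $f$ is 2 if $i=0$, and 1 otherwise.
\item[(R2)] If $p'>p$ is another primitive period, then $p$ divides $p'$ and $K_{p'}\subset K_p$.
\item[(R3)] Some external ray $R$ with $f^p(R)=R$ lands on $K_p(1)$.\footnote{Take a ray landing at the $\beta$-fixed point of $K_p(1)$. The map $f^p$ permutes these rays preserving their cyclic order. The permutation is trivial because $\beta$ does not disconnect $K_p(1)$.}
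\item[(R4)] Near its filled Julia set, a quadratic-like map is conjugate to a quadratic polynomial by a quasiconformal homeomorphism.
\end{enumerate}

For a primitive period $p\ge2$, let $|\gamma_p|$ be the length of the closed hyperbolic geodesic around $K_p$ in $\C\sm\KK_p$. We set
$$
w_p=\max\bigl(1,\ |\gamma_p|/\pi\bigr),\qquad w_1=1 .
$$

\subsection{Statement of the main result}\label{intro:main}

\begin{mainthm}[Kahn \cite{K}]
Every infinitely renormalizable quadratic polynomial of bounded primitive type has a priori bounds.
\end{mainthm}

The bound we obtain depends only on $B$ and $p_0$, and for all large $k$ it depends only on $B$. It follows at once from the next inequality, whose proof occupies the rest of the paper.

\begin{theorem}\label{thm:key}
For every $q\ge 2$ there is a constant $C(q)$ such that, whenever $p$ and $pq$ are primitive periods of $f$,
$$
w_{pq}\le \frac{128}{q}\,w_p+C(q).
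$$
\end{theorem}

\subsection{Earlier work}\label{intro:earlier}

Theorem \ref{thm:key} is a form of the main estimate of \cite{K}, and the plan of deducing the bounds from such an estimate is Kahn's. His proof localizes the dynamics with pseudo-quadratic-like maps and records the degeneration in a weighted arc diagram. It then aligns the diagram with the Hubbard tree, shows that weight is lost under pullback, and pushes the lost weight forward by the Quasi-Invariance Law of Kahn and Lyubich \cite{KL}, a form of their Covering Lemma. This machinery has been extended to bounded satellite combinatorics \cite{DL} and to some unbounded primitive combinatorics \cite{decorations,KKL}. We do not treat those cases, nor the version of the Main Theorem for quadratic-like maps that is also proved in \cite{K}.

The work closest to ours is Drach's recent proof \cite{Dr} of the Covering Lemma by hyperbolic area, which was inspired by area arguments for wandering domains such as \cite{Y}. Like Drach, we bound the width of a pulled-back annulus by the hyperbolic length of a curve in it, and that length by an area (compare our Lemma \ref{lem:length-width} with his length estimate). The new point in Section \ref{sec:area} is to average area over the whole cycle of small Julia sets, on one punctured plane. A proof of the bounded-type theorem by passage to a limiting lamination has been announced in \cite{F}; we know it only from the abstract. For real maps the bounds are Sullivan's, and Levin \cite{Le} has given a simple proof in that case.

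Several other ingredients are old, although we prove them all. The collars of Section \ref{sec:collars}, and the comparison of their moduli, go back to McMullen \cite{McM} and also appear in \cite{K}. Lemmas \ref{lem:two-lifts} and \ref{lem:itinerary} are versions of two facts used in \cite{K}: the critical value is a tip of the Hubbard tree, and there are no periodic arcs. Lemma \ref{lem:lift} is the conformal case of V\"ais\"al\"a's inequality \cite[Theorem II.9.1]{Ri}. Gaining from several parallel lifts of one curve is an idea familiar from Thurston obstructions and from \cite{K,decorations}.

\subsection{Outline of the proof}\label{intro:outline}

\subsubsection{General strategy: one graph with $q$ faces}
A small Julia set $K$ of period $p$ contains $q$ small Julia sets $J_1,\dots,J_q$ of period $pq$. To bound $w_{pq}$ it suffices to find short closed curves around the $J_l$ in an arbitrary conformal metric of area 1. We take them to be the boundaries of faces of a single graph. The graph consists of one closed curve around $K$, of length about $\sqrt{w_p}$, and, for each pair $J_i,J_j$, a path that crosses $K$ between them. If the crossing paths are very short, then the $q$ faces share the length of the outer curve. This is the source of the factor $1/q$.

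\subsubsection{Short paths from many lifts}
Among $N$ lifts of a path, one is shorter by a factor $\sqrt N$ than the path itself, measured in the pushed-forward metric. We apply this twice in Section \ref{sec:short}. With $N=2$ it controls a path that runs into $J_1$ in a prescribed homotopy class. From that path we make a loop around $J_1$, and with $N$ large we obtain the crossing paths as lifts of the loop. The combinatorics needed to count lifts is in Section \ref{sec:lifts}.

\subsubsection{Hyperbolic area}
The lifts must reach the outer curve. Before lifting, we extend the loop to the boundary of a round disk $D\supset K$, so the outer curve has to fit inside a pullback of $D$. The map $f^{\tau p}$ has at most $\tau p$ critical values, so the hyperbolic area of their complement is $O(\tau)$ per small Julia set. We deduce in Section \ref{sec:area} that, for a well-chosen $K$, fitting inside the pullbacks costs only $O(\sqrt{w_p})$ in width, which is negligible next to $w_p$.

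\subsection{Terminology and notation}
An annulus $A$ of finite modulus $m$ is isomorphic to the cylinder $(0,m)\times\R/\Z$. We write $y$ for the first coordinate. The circles $y=\text{const}$ are the \emph{rings} of $A$, the segments orthogonal to them are its \emph{spokes}, and $\WW(A)=1/m$ is its \emph{width}. A \emph{metric} is a Borel conformal metric $\rho(z)|dz|$ on $\C$, and hyperbolic metrics have curvature $-1$. Paths whose length we measure are piecewise real-analytic on compact subintervals. The symbols $C$, $C(q)$, $C(\tau)$ denote constants depending only on the arguments shown, which may change from line to line. Four elementary lemmas on length and width are collected in Appendix \ref{app}.

\section{Collars}\label{sec:collars}

In this section we choose canonical ranges for the renormalizations, and relate $w_p$ to moduli and to lengths.

\begin{lemma}\label{lem:collar}
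Let $p$ be a primitive period of $f$. There are pairwise disjoint Jordan disks $V_p(i)\supset K_p(i)$, called \emph{collars}, with the following properties.
\begin{enumerate}
\item $w_p\le \WW(V_p(i)\sm K_p(i))\le 2w_p$.
\item The component of $f^{-1}V_p(i+1)$ containing $K_p(i)$ lies in $V_p(i)$.
\item If $U_p(i)$ is the component of $f^{-p}V_p(i)$ containing $K_p(i)$, then $f^p\from U_p(i)\to V_p(i)$ is quadratic-like with filled Julia set $K_p(i)$.
\item $\mod(V_p(i)\sm\overline{U_p(i)})\ge\epsilon$, where $\epsilon>0$ depends only on an upper bound for $w_p$.
\end{enumerate}
There are also disks satisfying \textup{(2)} and \textup{(3)} in any given neighborhood of $\KK_p$.
\end{lemma}

\begin{proof}
For $p=1$ we use disks bounded by equipotentials. Suppose $p\ge2$, and let $A_i=(0,m_i)\times\R/\Z$ be the annular cover of $\C\sm\KK_p$ associated to a loop around $K_p(i)$, with the end $y=0$ at $K_p(i)$. The middle ring projects to the closed geodesic around $K_p(i)$, so $m_0=\pi/|\gamma_p|$. The half-cylinders $y<m_i/2$ project injectively onto the funnels of $\C\sm\KK_p$, which are pairwise disjoint.

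Fix $t\ge1$, and let $A'=(0,m')\times\R/\Z$ be the corresponding cover of $\C\sm f^{-t}\KK_p$ at $K_p(i)$. The map $f^t$ lifts to a covering $A'\to A_{i+t}$ whose degree $d$ is that of $f^t$ near $K_p(i)$. Hence $m'=m_{i+t}/d$. The inclusion lifts to a holomorphic map $\iota\from A'\to A_i$ that is an isomorphism on fundamental groups. The harmonic function $y\circ\iota$ is less than $m_i$ and tends to 0 as $y\to0$, so by the maximum principle
\begin{equation}\label{eq:height}
y\circ\iota\le (m_i/m')\,y .
\end{equation}
In complex coordinates on the cylinders, $\iota(z)-z$ is a single-valued holomorphic function, so it has the same mean on every ring. Therefore $y\circ\iota$ has mean $y$ on the ring at height $y$, and \eqref{eq:height} gives $m'\le m_i$. For $t=1$ this says that $m_{i+1}\le m_i$ when $i\ne0$, and that $m_1\le 2m_0$. Thus
\begin{equation}\label{eq:compare}
m_0\le m_i\le 2m_0\quad\text{for all } i .
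\end{equation}

For $0<\theta\le1/2$, let $V_p(i)$ be the union of $K_p(i)$ and the projection of $\{y<\theta m_i\}$. The critical orbit lies in $\KK_p$. So the component of $f^{-t}V_p(i+t)$ containing $K_p(i)$ is the union of $K_p(i)$ and the projection of $\{y<\theta m'\}\subset A'$. By \eqref{eq:height} it lies in $V_p(i)$, which proves (2).

Now take $t=p$, so that $m'=m_i/2$, and put $\mu=\theta m_i$. The harmonic function $u=2y-y\circ\iota$ is non-negative on $A'$. The ring $y=\mu/2$ projects to $\partial U_p(i)$ and is at distance at least $\mu/2$ from both ends of $A'$, and $u$ has mean $\mu/2$ on it. By Harnack's inequality $u\ge\epsilon$ on this ring, where $\epsilon>0$ depends only on a lower bound for $\mu$. So $y\circ\iota\le\mu-\epsilon$ there, and $V_p(i)\sm\overline{U_p(i)}$ contains an essential annulus of modulus $\epsilon$. In particular $f^p\from U_p(i)\to V_p(i)$ is quadratic-like. Its filled Julia set is $K_p(i)$, since this set is a completely invariant full continuum. This proves (3).

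The choice $\theta=1/(2m_0w_p)$ gives $1/\mu\in[w_p,2w_p]$ by \eqref{eq:compare}, and hence (1) and (4). Small values of $\theta$ give the last assertion.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose $w_p>1$. For each $i$ there is a metric of area $1$ in which every closed curve in $\C\sm\KK_p$ freely homotopic to a simple loop around $K_p(i)$ has length at least $\sqrt{w_p/2}$.
\end{lemma}

\begin{proof}
Scale the flat metric of $A_i$ to have area 1, and push it forward to $\C\sm\KK_p$ as in Section \ref{app:push}. A curve as in the statement lifts to an essential closed curve in $A_i$, so its length is at least $1/\sqrt{m_i}$. By \eqref{eq:compare}, $1/m_i\ge 1/(2m_0)=w_p/2$.
\end{proof}

\section{Pulling back a round disk}\label{sec:area}

In this section we choose the small Julia set of period $p$ with which we will work.

Let $K=K_p(i)$, let $V=V_p(i)$, and let $g=f^p\from U_p(i)\to V$. Pick $a_i,b_i\in K$ whose distance is $\delta=\diam K$. We associate three kinds of disks to $K$:
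\begin{itemize}
\item $D$ is the round disk $\{|z-a_i|<3\delta\}$;
\item $D_s$, for $s\ge1$, is the component of $f^{-sp}D$ containing $K$;
\item $\Delta$ is the component of $V\cap\{|z-a_i|<2\delta\}$ containing $K$.
\end{itemize}
Then
\begin{equation}\label{eq:D}
\mod(D\sm K)\le 9\qquad\text{and}\qquad \WW(\Delta\sm K)\le 12\,w_p .
\end{equation}
The first bound follows from Lemma \ref{lem:ring} for the Euclidean metric, since $D$ has area $9\pi\delta^2$ and every ring of $D\sm K$ has length at least $2\delta$. The second follows from Lemma \ref{lem:parallel}, which gives $\WW(\Delta\sm K)\le 2w_p+2\pi/\log2$.

\begin{prop}\label{prop:area}
For every $\tau\ge1$ there is a small Julia set $K$ of period $p$ such that
$$
\WW(D_s\sm K)\le C(\tau)\sqrt{w_p}\qquad\text{for } 1\le s\le\tau .
$$
\end{prop}

\begin{proof}
Let $S$ consist of the points $f^t(0)$ for $1\le t\le\tau p$, together with all the $a_i$ and $b_i$. Let $\sigma$ be the hyperbolic metric of $\C\sm S$. By Gauss--Bonnet its area is $2\pi(|S|-1)<2\pi(\tau+2)p$. The $p$ collars are disjoint, so one of them, say $V=V_p(i)$, has $\sigma$-area at most $2\pi(\tau+2)$. Let $K=K_p(i)$. By \eqref{eq:D} and Lemma \ref{lem:ring}, some ring $\gamma$ of $\Delta\sm K$ has $\sigma$-length
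$$
L\le\sqrt{24\pi(\tau+2)\,w_p}.
$$
Moreover $\sigma$ dominates the hyperbolic metric of $\C\sm\{a_i,b_i\}$. So the $\sigma$-distance from $\gamma\subset\{|z-a_i|<2\delta\}$ to $\partial D$ is at least an absolute constant $r>0$.

Fix $s\le\tau$ and let $h=f^{sp}$. Since $S$ contains the critical values of $h$, the metric $h^*\sigma$ is the hyperbolic metric of $\C\sm h^{-1}S$. The Jordan curve $\gamma'=g^{-s}(\gamma)$ surrounds $K$ and has $h^*\sigma$-length $2^sL$. It lies in $D_s$, because $g^{-s}(\Delta)$ is connected and $\Delta\subset D$.

Given $x\in\gamma'$, take a universal covering $\phi\from\D\to\C\sm h^{-1}S$ with $\phi(0)=x$. The map $h\circ\phi$ sends the hyperbolic ball of radius $r$ about 0 into $D$, so $\phi$ sends this ball into $D_s$. By the Schwarz Lemma, the hyperbolic metric of $D_s$ at $x$ is at most $\coth(r/2)\,h^*\sigma$. Hence $\gamma'$ has length at most $2^sL\coth(r/2)$ in the hyperbolic metric of $D_s$. The Proposition now follows from Lemma \ref{lem:length-width}.
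\end{proof}

\section{Counting lifts}\label{sec:lifts}

This section is combinatorial. We define two homotopy classes of paths and show that each has enough lifts.

\subsection{Standard paths and lassos}\label{subsec:lasso}
Let $p$ and $pq$ be primitive periods, with $q\ge2$, and let $K$, $V$, $g$ be as in Section \ref{sec:area}. By (R2), $K$ contains $q$ small Julia sets of period $pq$, and the others are disjoint from $V$. We label those in $K$ as $J_l$, for $l\in\Z/q\Z$, so that $g(J_l)=J_{l+1}$ and $J_0$ contains the critical point of $g$. Let $\JJ$ be their union.

By (R4), $g$ is conjugate near $K$ to a quadratic polynomial $P$, and we use the same letters for corresponding sets. By Lemma \ref{lem:collar}(3), applied to the period $pq$, the polynomial $P$ has primitive period $q$ with small Julia sets $J_l$. By (R3) we can fix an external ray $R$ of $P$ that lands on $J_1$ and satisfies $P^q(R)=R$.

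Consider paths $\alpha\from[0,1)\to V\sm\JJ$ that begin in $V\sm K$ and tend to $J_1$. We call $\alpha$ \emph{standard} if it is homotopic to a final segment of $R$ through such paths, with the convergence to $J_1$ uniform during the homotopy. Adding or deleting an initial segment that lies in $V\sm K$ preserves this property.

Let $\alpha$ be standard. Let $\eta\subset V\sm\JJ$ be a Jordan curve through a point $\alpha(t)$ that encloses $J_1$ and the rest of $\alpha$, but no other $J_l$. The path that follows $\alpha$ up to time $t$, goes once counterclockwise around $\eta$, and returns along $\alpha$ is a \emph{lasso}. Any two lassos are homotopic through paths in $V\sm\JJ$ with endpoints in $V\sm K$.

Finally, let $\Gamma$ be a compact path in $\C\sm\JJ$ with both endpoints outside $K$, and close it up by a path in $\C\sm K$. We say that $\Gamma$ \emph{divides} $J_i$ from $J_j$ if the resulting loop has different winding numbers about $J_i$ and $J_j$. Since $K$ is connected, this does not depend on the closing path. It is unaffected by adding or deleting end segments in $\C\sm K$, and by homotopy through paths of the same kind.

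Here are the two results of this section.

\begin{lemma}\label{lem:two-lifts}
A standard path has two lifts under $g^q$ that tend to $J_1$, and both are standard.
\end{lemma}

\begin{lemma}\label{lem:many-lifts}
For all $i\ne j$ and $N\ge1$ there is an $s$ with $1\le s\le q^2N$ such that every lasso has at least $N$ lifts under $g^s$ that divide $J_i$ from $J_j$.
\end{lemma}

The map $g^s$ is a covering over $V\sm\JJ$, and it pulls $V\sm K$ back into $V\sm K$. So the homotopies above lift, and it suffices to prove each lemma for one representative. Paths and homotopies in the plane of $P$ can be pushed along external rays into any neighborhood of $K$. We may therefore work with $P$ for the rest of this section.

\subsection{Lifts of the ray}

\begin{proof}[Proof of Lemma \ref{lem:two-lifts}]
Since $P^q$ has degree 2 near $J_1$, exactly two lifts of $R$ land on $J_1$. One is $R$; call the other $R'$. For $1\le l\le q$, the set $E_l=P^{l-1}(R\cup J_1\cup R')$ consists of $J_l$ and two distinct rays, so it cuts the plane into two simply connected \emph{sides}. The $E_l$ are pairwise disjoint. Hence a side that is minimal under inclusion is disjoint from $\JJ$.

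Suppose that a side $\Omega$ of $E_l$ is disjoint from $\JJ$, and that $l>1$. The critical value lies in $J_1$, on the other side, so the branch of $P^{-1}$ taking $E_l$ to $E_{l-1}$ extends over $\Omega$. It maps $\Omega$ onto a side of $E_{l-1}$, which is again disjoint from $\JJ$. By induction some side of $E_1$ is disjoint from $\JJ$, and $R'$ is homotopic to $R$ across that side.
\end{proof}

\subsection{Itineraries}
For $1\le l\le q$ let $L_l=J_l\cup P^{l-1}(R)$, with indices read modulo $q$, and let $\LL$ be the union of these disjoint sets. Then $P(L_l)=L_{l+1}$, and $\C\sm\LL$ is connected. The set $\Sigma=P^{-1}(L_1)$ consists of $J_0$ and two opposite rays. It cuts the plane into two \emph{halves}, which are exchanged by $z\mapsto-z$, and $P$ maps each half conformally onto $\C\sm L_1$. Every $L_l$ other than $L_0$ lies in one of the halves.

\begin{lemma}\label{lem:itinerary}
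If $i\neq j$, then $L_{i+r}$ and $L_{j+r}$ lie in opposite halves for some $0\le r<q$.
\end{lemma}

\begin{proof}
Suppose not. Take disks $V_l\supset J_l$ for $P$ satisfying (2) and (3) of Lemma \ref{lem:collar}, so small that $V_l\cap L_1=\emptyset$ for $l\ne1$. Let $\lambda$ be a compact path in $\C\sm\LL$ from $V_i$ to $V_j$.

By assumption there is a half that contains each of $L_{i-1}$ and $L_{j-1}$, except possibly one that equals $L_0$. The lift of $\lambda$ to this half avoids $\LL$. Its first endpoint lies in the component of $P^{-1}V_i$ containing $J_{i-1}$. Indeed, if $i\neq1$ this component lies in our half, and if $i=1$ it is all of $P^{-1}V_i$. The same holds at the other end. So the lift runs from $V_{i-1}$ to $V_{j-1}$, and we can repeat.

After $kq$ steps the endpoints lie in the $k$-th preimages of $V_i$ and $V_j$ under the quadratic-like restrictions of $P^q$. Hence they tend to $J_i$ and $J_j$ as $k\to\infty$. These sets are disjoint, so the lengths of the lifts in the complete hyperbolic metric of $\C\sm\JJ$ tend to infinity. But by the Schwarz Lemma, lifting by $P$ does not increase length in this metric.
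\end{proof}

\subsection{Lifts of the lasso}
A \emph{spider of level $s$} is a component of $P^{-s}\LL$. It consists of one component of $P^{-s}\JJ$, its \emph{body}, and finitely many external rays. Each spider of level $s$ lies in a spider of level $s+1$ with the same body.

\begin{lemma}\label{lem:between}
Two distinct spiders $X$ and $Y$ of level $s$ lie in different components of $\C\sm Z$, for some component $Z$ of $P^{-t}(L_1)$ with $1\le t\le s+q$.
\end{lemma}

\begin{proof}
We claim that $P^rX$ and $P^rY$ lie in opposite halves for some $r<s+q$. If $P^sX\ne P^sY$, this follows from Lemma \ref{lem:itinerary}. Otherwise, for some $r<s$ the spiders $P^rX$ and $P^rY$ are distinct and have the same image, so they are exchanged by $z\mapsto-z$. A spider of positive level that meets $\Sigma$ contains it, and is therefore symmetric. So these two spiders avoid $\Sigma$, and the claim follows.

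Thus $P^{-r}\Sigma=P^{-(r+1)}(L_1)$ separates $X$ from $Y$ in the plane, and so does one of its finitely many components.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:many-lifts}]
Let $Z_0=L_j$. Given $Z_k$, apply Lemma \ref{lem:between} to the spiders of level $kq$ that contain $L_i$ and $Z_k$. We obtain a component $Z_{k+1}$ of $P^{-t_{k+1}}(L_1)$, with $t_{k+1}\le(k+1)q$, that separates $L_i$ from $Z_k$. Its body is not $J_i$, so the induction continues.

Let $\Omega_k$ be the component of $\C\sm Z_k$ containing $L_i$. Then $Z_{k+1}\subset\Omega_k$ and $\Omega_{k+1}\subset\Omega_k$. So the $Z_k$ have distinct bodies, and for $k\ge1$ each $Z_k$ separates $J_i$ from $J_j$. Among $t_1,\dots,t_{qN}$ there are $N$ that are congruent modulo $q$; let $s\le q^2N$ be the largest of these. Since $P^q(L_1)=L_1$, the corresponding $Z_k$ lie in $N$ distinct components of $P^{-s}(L_1)$, each of which separates $J_i$ from $J_j$.

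Thicken $L_1$ to a closed topological half-plane $\Lambda$ that is disjoint from the other $L_l$. The critical values of $P^s$ in $\Lambda$ lie in $L_1$, so each component of $P^{-s}\Lambda$ contains exactly one component of $P^{-s}(L_1)$. Our $N$ components thus thicken to disjoint regions that avoid $J_i\cup J_j$ and separate $J_i$ from $J_j$. Each region is bounded by finitely many lifts of the line $\partial\Lambda$, and one of these lifts separates $J_i$ from $J_j$. Truncating $\partial\Lambda$ at a high equipotential, we obtain a path homotopic to a lasso with $N$ lifts that divide $J_i$ from $J_j$.
\end{proof}

\section{Short paths between small Julia sets}\label{sec:short}

We now turn the two lemmas of Section \ref{subsec:lasso} into length estimates. We keep the notation of that section, along with the disks $D$, $D_s$ and $\Delta$ of Section \ref{sec:area}.

\subsection{A short path into $J_1$}
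A \emph{stick} is a path $\alpha\from(0,1)\to V\sm\JJ$ that tends to $\partial V$ as $t\to0$ and whose restriction to $[t,1)$ is standard for small $t$.

\begin{lemma}\label{lem:stick}
In every metric of area at most $1$ there is a stick of length at most $C(q)\sqrt{w_p}$.
\end{lemma}

\begin{proof}
Let $E$ be the supremum, over metrics of area at most 1, of the infimum of the lengths of sticks. Then $E$ is finite. Indeed, $V\sm\JJ$ is isomorphic to the interior of a compact bordered surface, on which we can find a smooth strip foliated by sticks, and Cauchy--Schwarz bounds the average length of its leaves.

Let $\rho$ have area at most 1, let $U'=g^{-q}(V)\subset V$, and let $\epsilon>0$. Choose a stick of length at most $E+\epsilon$ in the push-forward of $\rho|_{U'}$ by $g^q$. It has two lifts that run from $\partial U'$ to $J_1$. By Lemma \ref{lem:lift} one of them, $\alpha$, has $\rho$-length at most $(E+\epsilon)/\sqrt2$.

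We have $\WW(U'\sm K)\le 2^{q+1}w_p$ and $\mod(V\sm K)\le1$. So by Lemma \ref{lem:ring} there are a ring of $U'\sm K$ of $\rho$-length at most $\sqrt{2^{q+1}w_p}$ and a spoke of $V\sm K$ of $\rho$-length at most 1. The ring meets both the spoke and $\alpha$. Follow the spoke from $\partial V$ to the ring, then the ring to the first point where $\alpha$ meets it, and then the rest of $\alpha$. Both the new initial segment and the discarded one lie in $V\sm K$, so by Lemma \ref{lem:two-lifts} the result is a stick. Therefore
$$
E\le E/\sqrt2+\sqrt{2^{q+1}w_p}+1 ,
$$
and the Lemma follows because $w_p\ge1$.
\end{proof}

\subsection{Short dividing paths}

\begin{prop}\label{prop:divide}
There is a constant $C_1(q)$ with the following property. Let $i\ne j$, let $N\ge1$, and let $\rho$ be a metric of area at most $1$. Then for some $1\le s\le q^2N$ there is a compact path in $\C\sm\JJ$, with both endpoints outside $D_s$, that divides $J_i$ from $J_j$ and has $\rho$-length at most
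$$
C_1(q)\sqrt{(w_p+w_{pq})/N}.
$$
\end{prop}

\begin{proof}
Take $s$ from Lemma \ref{lem:many-lifts}, and let $h=f^{sp}$. The metric $h_*\rho$ has area at most 1. Intersect $V$ with the period $pq$ collar of $J_1$, and let $H$ be the component containing $J_1$. By Lemma \ref{lem:parallel}, $\WW(H\sm J_1)\le 2w_p+2w_{pq}$. Using this, \eqref{eq:D}, and Lemmas \ref{lem:stick} and \ref{lem:ring}, we choose four curves, each of $h_*\rho$-length at most $C(q)\sqrt{w_p+w_{pq}}$:
\begin{itemize}
\item a stick $\alpha$;
\item a ring $\eta$ of $H\sm J_1$;
\item a ring $\gamma$ of $\Delta\sm K$;
\item a spoke of $D\sm K$ that, together with its endpoint on $\partial D$, avoids the critical values of $h$.
\end{itemize}
The first three also avoid the critical values of $h$, since these lie in $\KK_{pq}$ and $\KK_{pq}\cap V=\JJ$.

The stick meets both rings, and the spoke meets $\gamma$. Let $x$ be the first point of $\alpha$ on $\gamma$, and $x'$ its last point on $\eta$. Let $\Gamma_0$ run along $\alpha$ from $x$ to $x'$ (backwards if necessary), then around $\eta$, and back to $x$. This is a lasso. Let $\beta\subset\C\sm K$ run from $\partial D$ along the spoke to $\gamma$, and then along $\gamma$ to $x$. The path $\Gamma=\beta\cdot\Gamma_0\cdot\beta^{-1}$ has $h_*\rho$-length at most $C_1(q)\sqrt{w_p+w_{pq}}$.

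By Lemma \ref{lem:many-lifts}, $\Gamma_0$ has $N$ lifts under $g^s$ that divide $J_i$ from $J_j$. Since $g^s$ is a restriction of $h$, each of them extends to a lift of $\Gamma$ under $h$. The added segments avoid $K$, because $h(K)=K$, so the extended lifts still divide $J_i$ from $J_j$. Their endpoints lie on $h^{-1}(\partial D)$, and hence outside $D_s$. By Lemma \ref{lem:lift}, one of these $N$ lifts has the required length.
\end{proof}

\section{\emph{A priori} bounds}\label{sec:bounds}

We can now build the graph described in Section \ref{intro:outline}.

\begin{proof}[Proof of Theorem \ref{thm:key}]
We may assume that $w_{pq}>1$. Choose $N=N(q)$ so that $q^2C_1(q)/\sqrt N\le1/2$. Let $\tau=q^2N$, and let $K$ be given by Proposition \ref{prop:area}. Let $V^*$ be the component of $V\cap D_1\cap\dots\cap D_\tau$ containing $K$. By Lemma \ref{lem:parallel},
$$
\WW(V^*\sm K)\le 2w_p+\tau\, C(\tau)\sqrt{w_p}\le 3\bigl(w_p+C_2(q)\bigr)
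$$
for a suitable constant $C_2(q)$.

Let $\rho_l$ be the metric that Lemma \ref{lem:lower} assigns to $J_l$, and define $\rho$ by $\rho^2=\frac1q\sum_l\rho_l^2$. It has area 1, and all lengths below are measured in $\rho$. Choose a ring $\gamma$ of $V^*\sm K$ of length at most $\sqrt{3(w_p+C_2(q))}$. For each of the $q(q-1)/2$ pairs $\{i,j\}$, choose a path $\Gamma_{ij}$ by Proposition \ref{prop:divide}.

The endpoints of $\Gamma_{ij}$ lie outside $V^*$, and $\Gamma_{ij}$ meets $K$ because it divides $J_i$ from $J_j$. So it crosses $\gamma$. Hence the union $G$ of $\gamma$ and all the $\Gamma_{ij}$ is connected. It is a finite graph, being a finite union of compact analytic arcs, and it is disjoint from $\JJ$.

Cut $\Gamma_{ij}$ at its first and last points on $\gamma$, and close it up along $\gamma$. The resulting loop lies in $G$ and has different winding numbers about $J_i$ and $J_j$. So the $J_l$ lie in $q$ different faces $F_l$ of $G$. These faces are simply connected, and their closures lie in the closed disk bounded by $\gamma$, which meets $\KK_{pq}$ only in $\JJ$. It follows that the boundary walk of $F_l$ is a closed curve in $\C\sm\KK_{pq}$ homotopic to a simple loop around $J_l$. Since $\rho\ge\rho_l/\sqrt q$, its length is at least $\sqrt{w_{pq}/(2q)}$.

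The $q$ boundary walks together traverse each edge of $G$ at most twice. By the choice of $N$,
\begin{align*}
\sqrt{q\,w_{pq}/2}\ &\le\ 2\sqrt{3(w_p+C_2(q))}+\tfrac12\sqrt{w_p+w_{pq}}\\
&\le\ 4\sqrt{w_p+C_2(q)}+\tfrac12\sqrt{w_{pq}} .
\end{align*}
As $q\ge2$, the last term is at most half of the left side. Therefore $q\,w_{pq}\le128\,(w_p+C_2(q))$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By (R2), the ratio $q=p_{k+8}/p_k$ is an integer with $256\le q\le B^8$. Let $M$ be the largest of the constants $C(q)$ of Theorem \ref{thm:key} for such $q$. Then
$$
w_{p_{k+8}}\le\tfrac12\,w_{p_k}+M\qquad\text{for all }k .
$$
So the sequence $w_{p_k}$ is bounded, and its upper limit is at most $2M$. Its first eight terms are bounded in terms of $B$ and $p_0$, by Theorem \ref{thm:key} with $p=1$. By parts (3) and (4) of Lemma \ref{lem:collar}, the renormalizations $f^{p_k}\from U_{p_k}(0)\to V_{p_k}(0)$ have moduli bounded away from zero.
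\end{proof}

\appendix
\section{Length and width}\label{app}

We prove here the four general lemmas used above. For background see \cite{A}.

\subsection{Annuli}

\begin{lemma}\label{lem:ring}
Let $\rho$ be a metric in which an annulus $A$ has area at most $a$. Then some ring of $A$ has length at most $\sqrt{a\,\WW(A)}$, and a set of spokes of positive measure have length at most $\sqrt{a\mod A}$.
\end{lemma}

\begin{proof}
On the cylinder $(0,m)\times\R/\Z$, Cauchy--Schwarz gives $\iint\rho\le\sqrt{am}$. So the mean length of a ring is at most $\sqrt{a/m}$, and the mean length of a spoke is at most $\sqrt{am}$.
\end{proof}

In the next two lemmas $K$ is a full continuum with more than one point. For a bounded disk $\Omega\supset K$, recall that $\WW(\Omega\sm K)$ is the least Dirichlet integral of a function that equals 1 on $K$ and tends to 0 at $\partial\Omega$. In particular it decreases when $\Omega$ grows or $K$ shrinks.

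\begin{lemma}\label{lem:parallel}
Let $\Omega_1,\dots,\Omega_n$ be bounded disks containing $K$, and let $\Omega$ be the component of their intersection that contains $K$. Then $\Omega$ is a disk, and $\WW(\Omega\sm K)\le\sum_k\WW(\Omega_k\sm K)$.
\end{lemma}

\begin{proof}
The interior of a Jordan curve in $\Omega$ lies in every $\Omega_k$, so $\Omega$ is a disk. For the inequality, use the minimum of the $n$ extremal functions.
\end{proof}

\begin{lemma}\label{lem:length-width}
Let $\Omega\supset K$ be a bounded disk, and let $\gamma\subset\Omega$ be a Jordan curve surrounding $K$, of length $\ell$ in the hyperbolic metric of $\Omega$. Then $\WW(\Omega\sm K)\le C(\ell+1)$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Use the function equal to 1 inside $\gamma$ and to $\max(0,1-\dist(\cdot,\gamma))$ outside, where the distance is hyperbolic. Its Dirichlet integral is at most the area of the 1-neighborhood of $\gamma$. This neighborhood is covered by at most $\ell+1$ balls of radius 2.
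\end{proof}

\subsection{Pushing forward a metric}\label{app:push}
For a non-constant holomorphic map $h$ and a metric $\rho$ on its domain, define $h_*\rho$ away from the critical values by
$$
(h_*\rho)(z)^2=\sum_{h(x)=z}\frac{\rho(x)^2}{|h'(x)|^2}.
$$
By change of variables, $h_*\rho$ and $\rho$ have the same area.

\begin{lemma}\label{lem:lift}
Suppose that a path $\Gamma$ avoids the critical values of $h$ and has $h_*\rho$-length $\ell$. Among any $N$ distinct lifts of $\Gamma$ under $h$, one has $\rho$-length at most $\ell/\sqrt N$.
\end{lemma}

\begin{proof}
Let $v(t)$ be the $h_*\rho$-speed of $\Gamma$, and let $v_1(t),\dots,v_N(t)$ be the $\rho$-speeds of the lifts. At each time the lifts occupy distinct points, so $\sum_k v_k^2\le v^2$. Hence $\sum_k v_k\le\sqrt N\,v$. Integrating, we see that the $N$ lengths add up to at most $\sqrt N\,\ell$.
\end{proof}

\end{document}
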